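\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\I}{{\scriptscriptstyle(\rm I)}}
\newcommand{\II}{{\scriptscriptstyle(\rm II)}}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[Degrees in the discrete Painlev\'e hierarchies]{Exact Degrees for the Discrete Painlev\'e Hierarchies and their Shadow Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the degrees of all iterates of every member of order $2g\ge4$ of the first and second discrete Painlev\'e hierarchies, autonomous or not. The formulae are exact outside an explicit set of parameters and are upper bounds on that set, so the algebraic entropy always vanishes. We also construct shadow maps in every dimension $2g$ and find their exact degrees. In dimension four this proves the generating functions which Joshi and Viallet obtained by fitting.
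\end{abstract}

\maketitle

\section{Introduction}

The discrete Painlev\'e equations of order two act on rational surfaces~\cite{Sa}, and this geometry shows that their degrees grow at most quadratically~\cite{Ta01}. In higher dimension, exact degrees have been found by blowing up for particular maps~\cite{CT}, and recently for reductions of the lattice KdV equation in arbitrary dimension~\cite{KdV}. Here we treat the two additive hierarchies of~\cite{CJ} by a different route, based on continued fractions.

Joshi and Viallet~\cite{JV} studied the autonomous members of order four. For each they gave two invariants and a second map, the \emph{shadow} (or dual~\cite{QCR}) map. They inferred that the algebraic entropy~\cite{BV} vanishes by fitting generating functions to the first degrees, and suggested that the method of~\cite{Vi} could supply a proof. The two maps were later shown to be Liouville integrable~\cite{GJTV}. Hone, Roberts and Vanhaecke~\cite{HRV} placed the first in a family of autonomous maps of every genus, which they solved by Stieltjes fractions and Hankel determinants and linearised on Jacobians. The second is tied to the first by a Miura map~\cite{HRVZ}. For the recurrences of unitary matrix integrals, confinement of the generic singularity was proved in~\cite{AMV}. To our knowledge, the degree sequences of the hierarchies have not been established beyond order two.

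We write $[t^k]F$ for a coefficient of a power series $F$, and $[F]_{<k}$ for its part of degree less than $k$. Fix $C=1+c_1t+c_2t^2+\cdots$. To a sequence $(y_n)_{n\in\mathbb Z}$ attach the formal series
\begin{equation}\label{series}
w_n=\frac{ty_n}{1-w_{n+1}},\quad v_n=\frac{ty_n}{1-v_{n-1}},\quad
G_n=\frac{C}{1-v_n-w_{n+1}},\quad H_n=v_nG_n .
\end{equation}
Put
\[
z_n=\alpha n+\beta+\gamma(-1)^n,\qquad a_n=z_{n+1}+\delta,\qquad b_n=z_n.
\]
The equation $d_{2g}P^\I$ (case I) is
\begin{equation}\label{PI}
[t^{g+1}]H_n=z_n,\qquad y_n=x_n .
\end{equation}
The equation $d_{2g}P^\II$ (case II) is
\begin{equation}\label{PII}
\begin{gathered}
{}[t^{g}]\bigl((1+x_n)H_{n+1}-(1-x_n)H_n\bigr)=a_n(1+x_n)-b_n(1-x_n),\\
y_n=(1-x_{n-1})(1+x_n).
\end{gathered}
\end{equation}
We take these as the definitions of the hierarchies, which are also known through the equations of Freud~\cite{Fr} and of Periwal and Shevitz~\cite{PS}. They are autonomous when $\alpha=\gamma=0$. We shall also use
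\[
\Theta_n=H_n/t\quad\text{(I)},\qquad
\Theta_n=Cx_n+(1+x_n)H_{n+1}-(1-x_n)H_n\quad\text{(II)}.
\]

Take $W_n=(x_{n+1-g},\dots,x_{n+g})$ as affine coordinates on $\CC\mathbb P^{2g}$. The $n$th equation defines a birational map $\varphi_n:W_{n-1}\mapsto W_n$. Let $d_n$ be the degree of $\varphi_n\circ\dots\circ\varphi_1$, with $d_0=1$. We call the parameters \emph{non-degenerate} if, for all $n\in\mathbb Z$, $z_n\ne0$ in case I and $a_nb_n\neq0$ in case II. Nothing is assumed about the $c_i$. Finally set
\[
E_g^\I=g+\frac{(g+1)r}{(1-r)^2}+\frac{r^{g+3}}{(1-r)^2(1-r^2)},\qquad
E_g^\II=g+\frac{(2g+1)r}{(1-r)^2}+\frac{r^{g+2}}{(1-r)^3}.
\]

\begin{theorem}\label{main}
Let $g\ge2$.
\begin{enumerate}[leftmargin=1cm,label=(\alph*)]
\item For all non-degenerate parameters,
\begin{equation}\label{gf}
(1-r)\sum_{n\ge0}d_nr^n=
\begin{cases}
1+r(1-r^{2g+1})E_g^\I&\text{in case I},\\[2pt]
1+2r(1-r^{2g})E_g^\II&\text{in case II}.
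\end{cases}
\end{equation}
In particular $d_n\sim(2g+1)n^2/4$ and $d_n\sim 2gn^2$ respectively.
\item For degenerate parameters these values of $d_n$ are upper bounds, and \eqref{gf} fails after a suitable shift of $n$. Thus every member of both hierarchies has vanishing algebraic entropy, for all parameters.
\item In the autonomous case there are polynomial invariants $I_1,\dots,I_g$, independent for non-degenerate parameters, and unchanged by the reversal $\iota$ of the coordinates. The invariance condition of $I_g$, plus any linear combination of the others, factors into the original equation and a shadow equation
\begin{equation}\label{shadow}
[t^{g-1}](\Theta_{n+1}-\Theta_{n-1})=0 .
\end{equation}
Here $c_1,\dots,c_{g-1}$ are replaced by constants which depend on the combination and can take any values.
\item Every shadow map has $g+1$ independent rational invariants. Its degrees are given by \eqref{gf} with $E_g^\I$ and $E_g^\II$ replaced by
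\[
E_{g-1}^\I-\frac{r^g}{(1-r)^2(1-r^{2g})},\qquad
E_{g-1}^\II-\frac{r^g(1+r)}{(1-r)^2(1-r^{2g})}.
\]
They are asymptotically $1-1/g$ times the degrees in (a).
\end{enumerate}
\end{theorem}

For $g=2$ in case I, the generating functions in (a) and (d) are
\[
\frac{1+r+2r^3+2r^4-r^6-r^9+r^{10}}{(1+r)(1-r)^3},\qquad
\frac{1+r^2+r^3+2r^5}{(1-r)^2(1-r^4)},
\]
which are those fitted in~\cite{JV}. In case II we get $1,5,15,35,65,103,149,\dots$ for the map and $2n^2+1$ for its shadow. The new content of the theorem lies in the degree formulae. The invariants in (c) are spectral invariants, known in case I from~\cite{HRV}; we derive them in the form that exhibits the shadow.

Sections~\ref{sI} and~\ref{sII} attach a Riccati equation to each hierarchy. Section~\ref{sing} determines the singularity patterns. Most of the singular hyperplanes stay contracted for ever, and the main difficulty is to prove that they meet no further singularity. Section~\ref{deg} proves (a) and (b), Section~\ref{inv} proves (c), and Section~\ref{sh} proves (d).

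\section{The hierarchy $d_{2g}P^\I$}\label{sI}

In this section and the next, $g\ge1$. We begin with identities that serve both hierarchies. With $\Lambda_n=(1-v_{n-1})(1-w_{n+1})-ty_n$, the definitions give
\[
G_n=\frac{C(1-v_{n-1})}{\Lambda_n},\qquad G_{n-1}=\frac{C(1-w_{n+1})}{\Lambda_n},\qquad
H_n=\frac{Cty_n}{\Lambda_n}=w_nG_{n-1}.
\]
Hence $G_n=C+H_n+H_{n+1}$, and
\begin{equation}\label{GH}
ty_{n+1}G_{n+1}=H_{n+1}-v_nw_{n+1}G_n,\qquad ty_nG_{n-1}=H_n-v_nw_{n+1}G_n .
\end{equation}

For $k\geq1$, $[t^{k+1}]H_n$ is a polynomial of degree $k+1$ in $y_{n-k},\dots,y_{n+k}$, divisible by $y_n$. It contains $y_{n\pm k}$ only through the monomials $y_ny_{n\pm1}\cdots y_{n\pm k}$. Put $\kappa_n=x_n$ in case I and $\kappa_n=1-x_n^2$ in case II. Both equations then have the form
\begin{equation}\label{form}
\kappa_n\cdots\kappa_{n+g-1}\,x_{n+g}+\kappa_n\cdots\kappa_{n-g+1}\,x_{n-g}=R_n(x_{n-g+1},\dots,x_{n+g-1}),
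\end{equation}
where $R_n$ is a polynomial whose degree is at most that of the left side. So $\varphi_n$ is birational, and we view all $x_n$ as elements of $\CC(W_0)$.

Let $p=g+1$ in case I and $p=g$ in case II. The equations do not involve $c_i$ for $i\ge p$, so we assume $\deg C<p$. Put
\[
P_n=[H_n]_{<p},\qquad Q_n=[G_n]_{<p},\qquad m_n=[t^p]H_n-z_n .
\]
Truncation gives $Q_n=C+P_n+P_{n+1}$ and
\begin{equation}\label{PQ}
t(y_{n+1}Q_{n+1}-y_nQ_{n-1})=P_{n+1}-P_n+t^p(m_{n+1}-m_n+z_{n+1}-z_n).
\end{equation}
With a prime denoting $d/dt$, define
\[
\rho_n=Q_{n-1}w_n-Q_nw_{n+1}+P_{n+1}-P_n+t^p\bigl(z_{n-1}-z_n+2\alpha\,tw_n'/w_n\bigr).
\]
We have $w_n(1-w_{n+1})=ty_n$, hence $(1-w_{n+1})(tw_n'/w_n-1)=tw'_{n+1}$. Together with \eqref{PQ} and $z_{n+1}-z_{n-1}=2\alpha$, this gives
\begin{equation}\label{rho}
(1-w_{n+1})\rho_n-w_{n+1}\rho_{n+1}=t^p(m_n-m_{n+1}).
\end{equation}

Now take case I, where the equation says $m_n=0$. Since $w_{n+1}=O(t)$, iterating \eqref{rho} shows that $\rho_n$ is divisible by every power of $t$. So $\rho_n=0$. Put
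\[
\xi=w_1=\sum_{i\ge1}\xi_it^i,\qquad \eta=v_0=\sum_{i\ge1}\eta_it^i .
\]
The relation $w_1\rho_1=0$ is the Riccati equation
\begin{equation}\label{RI}
Q_0\,\xi^2-\bigl(C+2P_1+(z_1-z_0)t^{g+1}\bigr)\xi+tx_1Q_1+2\alpha t^{g+2}\xi'=0 .
\end{equation}
Here $G_0=C/(1-\xi-\eta)$ and $H_1=\xi G_0$, while \eqref{GH} and \eqref{PI} give
\begin{equation}\label{xQ}
tx_1Q_1=P_1+z_1t^{g+1}-[\xi\eta G_0]_{<g+2}.
\end{equation}
The coefficients of \eqref{RI} therefore involve only the first $g$ coefficients of $\xi$ and $\eta$. As $C(0)=1$, the equation determines the $\xi_i$ recursively without division. Thus:
\begin{equation}\label{poly}
\text{\em each $\xi_i$ is a polynomial in $\xi_1,\dots,\xi_g,\eta_1,\dots,\eta_g$ and the parameters.}
\end{equation}

Remark: Riccati equations of this kind define the Laguerre--Hahn orthogonal polynomials~\cite{Ma}. For $\alpha=\gamma=0$ one recovers the setting of~\cite{HRV}. If moreover $g=2$, then \eqref{PI} is the map $\varphi^\I$ of~\cite{JV} with $(a,b,c,d)=(1,c_1,c_2,\beta)$, and non-degeneracy means $d\ne0$.

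\section{The hierarchy $d_{2g}P^\II$}\label{sII}

Put $K=1-4t$. We have $\Theta_n=(1+x_n)G_n-C-2H_n=C+2H_{n+1}-(1-x_n)G_n$. Using this to eliminate $G_{n\pm1}$ from the difference of the two relations \eqref{GH}, we get
\begin{equation}\label{KH}
K(H_{n+1}-H_n)+2t\Theta_n=t\bigl((1-x_n)\Theta_{n+1}+(1+x_n)\Theta_{n-1}\bigr).
\end{equation}

The symmetries of \eqref{PII} appear through the classical link between Stieltjes fractions and Schur's algorithm~\cite{Wa}. Let $t=s/(1+s)^2$, and define series $f_n^\pm$ in $s$ by $f^\pm_{n\mp1}=s(x_n+f_n^\pm)/(1+x_nf_n^\pm)$. Then
\begin{equation}\label{schur}
w_{n+1}=\frac{(1-x_n)(s+f_n^+)}{(1+s)(1+f_n^+)},\qquad
v_n=\frac{(1+x_n)(s-f_n^-)}{(1+s)(1-f_n^-)},
\end{equation}
because the right sides satisfy the recursions \eqref{series}. Substitution gives
\[
\Theta_n=C\,\frac{x_n+f_n^++f_n^-+x_nf_n^+f_n^-}{1+x_n(f_n^++f_n^-)+f_n^+f_n^-}.
\]
So $\Theta_n$ is unchanged when the sequence is reversed about $n$, as in case I. It is also odd in $x$. Therefore $x\mapsto-x$ preserves \eqref{PII} up to the exchange of $a_n$ and $b_n$, and this exchange preserves our family of parameters.

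Equation \eqref{PII} says that there is $\lambda_n$ with
\[
m_n=\lambda_n(1+x_n),\qquad m_{n+1}-\delta=\lambda_n(1-x_n).
\]
Then $2\lambda_n=m_n+m_{n+1}-\delta$ and $y_{n+1}\lambda_{n+1}-y_n\lambda_{n-1}=2(m_{n+1}-m_n)$. It follows that $\sigma_n=2\lambda_{n-1}w_n-2\lambda_nw_{n+1}+m_{n+1}-m_n$ satisfies
\[
(1-w_{n+1})\sigma_n-w_{n+1}\sigma_{n+1}=K(m_{n+1}-m_n).
\]
Comparing with \eqref{rho} and iterating as before, we find $K\rho_n+t^g\sigma_n=0$. In case II we put
\[
\xi=\frac{t(1+x_1)}{1-w_2}=\frac{w_1}{1-x_0},\qquad \eta=\frac{t(1-x_0)}{1-v_0}.
\]
With $S=(1-x_0)Q_0$ and $T=t(1+x_1)Q_1$, the relation $\xi(K\rho_1+t^g\sigma_1)=0$ reads
\begin{multline}\label{RII}
K\Bigl(S\xi^2-\bigl(C+2P_1+(z_1-z_0)t^g\bigr)\xi+T+2\alpha t^{g+1}\xi'\Bigr)\\
+t^g\Bigl(2(m_1-\delta)\xi^2-(2m_1-\delta)\xi+2m_1t\Bigr)=0 .
\end{multline}
The polynomials $tS$ and $T$ are the parts of degree at most $g$ of $C\eta/(1-\xi\eta/t)$ and $C\xi/(1-\xi\eta/t)$, and $H_1=C\xi\eta/(t-\xi\eta)$. So \eqref{poly} holds in case II as well.

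A bar will denote the effect of $x\mapsto-x$; for instance $\bar y_n=(1+x_{n-1})(1-x_n)$. By \eqref{schur}, $(1-2\xi)(1-2\bar\xi)=K$, that is,
\begin{equation}\label{bar}
\bar\xi=(2t-\xi)/(1-2\xi).
\end{equation}
The coefficients of $\bar\xi$ are thus polynomials in the same quantities as in \eqref{poly}.

Remark: For $g=2$ and $\alpha=\gamma=0$, \eqref{PII} is the map $\varphi^\II$ of~\cite{JV} with $(a,b,c,d)=(1,c_1+2,-2\beta-\delta,\delta)$. Non-degeneracy means $c^2\ne d^2$.

\section{On the structure of the singularities}\label{sing}

We treat both cases together; statements about barred quantities concern case II only. Throughout this section one of the following is assumed.
\begin{enumerate}[leftmargin=1.2cm]
\item[(H1)] $g\ge2$ and the parameters are non-degenerate.
\item[(H2)] $g\ge1$, $\alpha=0$, and $z_0,z_1$ are indeterminates adjoined to the ground field. In case II, $z_0+z_1+\delta$ is a complex constant.
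\end{enumerate}
The second setting is needed for the shadow maps.

\subsection*{Hankel determinants}
For $F=\sum_{i\ge1}F_it^i$, let $\Delta_i(F)$ be the Hankel determinant of size $\lceil i/2\rceil$, formed from consecutive coefficients, whose bottom right entry is $F_i$. Put $\Delta_i(F)=1$ for $i\le0$. If $F=tu_1/(1-tu_2/(1-\cdots))$ with all $u_i\ne0$, the formula of Stieltjes~\cite{Wa} states that
\begin{equation}\label{St}
u_i=\frac{\Delta_i(F)\,\Delta_{i-3}(F)}{\Delta_{i-1}(F)\,\Delta_{i-2}(F)}.
\end{equation}
By linear algebra, $\Delta_i(F)=0$ exactly when there are polynomials $(U,V)\ne(0,0)$ with
\begin{equation}\label{pade}
VF-U=O(t^{i+1}),\qquad 2\deg U\le i,\qquad 2\deg V\le i-1 .
\end{equation}

For $F=\xi$ we have $u_i=y_i$, except that $u_1=1+x_1$ in case II. Write $\Delta_i=\Delta_i(\xi)$ and $\bar\Delta_i=\Delta_i(\bar\xi)$. By \eqref{poly} these are polynomials in $W_0$.

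For $1-g\le j\le g$ let $\ell_j=x_j$ in case I. In case II let $\ell_j=1-x_j$ for $j\le0$ and $\ell_j=1+x_j$ for $j\ge1$. The coefficients $\xi_1,\dots,\xi_g$ are algebraically independent polynomials in $x_1,\dots,x_g$. They vanish on $\ell_1=0$, and on $\ell_j=0$ with $j\geq1$ they do not involve $x_i$ for $i>j$. Likewise $\eta_1,\dots,\eta_g$ are independent polynomials in $x_{1-g},\dots,x_0$. They vanish on $\ell_0=0$, and on $\ell_j=0$ with $j\leq0$ they do not involve $x_i$ for $i<j$. Hence, for $\Delta=\Delta_i$ or $\bar\Delta_i$,
\begin{equation}\label{div}
\ell_j\mid\Delta\ \Longrightarrow\ \ell_{j'}\mid\Delta\qquad\text{if } 1\le j'\le j\ \text{ or }\ j\le j'\le0 .
\end{equation}
Indeed, for $j'\neq j$ the restriction of $\Delta$ to $\ell_{j'}=0$ is independent of $x_j$ and vanishes for one value of $x_j$. It is therefore enough to control the two central hyperplanes. For this we use a fact about Pad\'e approximation.

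\begin{lemma}\label{cat}
Let $L<M\le2L$, let $q=\sum_{j=L}^Mq_jt^j$ have indeterminate coefficients, and define $Y$ by $Y=q+Y^2$, $Y(0)=0$. If $N>L$, there is no non-zero pair of polynomials $A,B\in\CC(q_L,\dots,q_M)[t]$ with $BY-A=O(t^N)$ and
\[
\deg A+\deg B\le N-2,\qquad 2\deg A\le N+M-L,\qquad 2\deg B\le N-L .
\]
\end{lemma}

\begin{proof}
Suppose there is such a pair. The last two bounds exclude $B=0$ and $A=0$. Let $\partial$ be one of the derivations
\[
t\frac{\partial}{\partial q_j}-\frac{\partial}{\partial q_{j+1}}\quad(L\le j<M),\qquad
t\frac{\partial}{\partial t}-\sum_j jq_j\frac{\partial}{\partial q_j}.
\]
It kills $q$, hence $Y$, and so $Y\partial B-\partial A=O(t^N)$. Then $B\,\partial A-A\,\partial B$ is $O(t^N)$ and has degree less than $N$, so it is zero. Our $M-L+1$ derivations are linearly independent, so they span all derivations of $\CC(q,t,q_{L+1},\dots,q_M)$ over $\CC(q)$. Hence $A/B\in\CC(q)$.

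We can thus write $A=D\,A_0(q)$ and $B=D\,B_0(q)$, with $A_0,B_0$ coprime polynomials over $\CC$ and $D$ a polynomial in $t$. Let $k$ be the order of $B_0Y-A_0$ as a series in $q$, so that $N\le Lk+\deg D$. The polynomial
\[
A_0^2-A_0B_0+qB_0^2=(A_0-B_0Y)\bigl(A_0-B_0(1-Y)\bigr)
\]
is divisible by $q^k$, and is non-zero since $Y$ is irrational. Therefore $k\le\max(2\deg A_0,\,2\deg B_0+1)$, and
\[
\frac ML\,N\le Mk+2\deg D\le\max(2\deg A,\,2\deg B+M)\le N+M-L .
\]
This forces $N\le L$.
\end{proof}

\begin{proposition}\label{nonv}
The form $\ell_0$ divides none of the $\Delta_i$, $\bar\Delta_i$. The form $\ell_1$ divides no $\Delta_i$ with $i\ge2g+2$, and no $\bar\Delta_i$ with $i\ge2g+1$.
\end{proposition}

\begin{proof}
\emph{1. A common form.} Restrict the Riccati equation to the hyperplane in question. In case I, on $\ell_0=0$ we have $P_1=Q_0-C$, and \eqref{RI} becomes
\begin{equation}\label{half}
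Q_0(1-\xi)^2-C(1-\xi)+t^{g+1}\bigl(z_0+(z_1-z_0)(1-\xi)+2\alpha t\xi'\bigr)=0 .
\end{equation}
On $\ell_1=0$ we have $P_1=0$, and \eqref{xQ} equals $z_1t^{g+1}$. In case II we have $P_1=0$ and $m_1=-b_1$ on both hyperplanes, with $S=0$ on $\ell_0=0$ and $T=0$ on $\ell_1=0$. In all four situations the series $Z$ of the table below satisfies
\begin{equation}\label{Z}
Z^2-\mathcal B Z+\mathcal D\,tZ'+q=0,\qquad \mathcal B(0)=1,\quad\mathcal D(0)=0,
\end{equation}
where the polynomials $\mathcal B,\mathcal D$ depend only on the parameters. We have $Z(0)=0$ on $\ell_0=0$ and $Z(0)=1$ on $\ell_1=0$.
{\small\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
 &Z&q&(A,B)&N\\ \hline
\text{I},\ \ell_0&z_0t^{g+1}/(1-\xi)&z_0t^{g+1}Q_0&(z_0t^{g+1}V,\,V-U)&i+g+2\\
\text{I},\ \ell_1&z_1t^{g+1}/\xi&z_1t^{g+1}Q_0&(z_1V,\,U/t^{g+1})&i-g\\
\text{II},\ \ell_0&-2a_0t^g\xi&-2a_0t^g(KT-2b_1t^{g+1})&(-2a_0t^gU,\,V)&i+g+1\\
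\text{II},\ \ell_1&-2b_1t^{g+1}/\xi&-2b_1t^{g+1}(KS-2a_0t^g)&(-2b_1V,\,U/t^{g+1})&i-g
\end{array}
\]}%
The initial values enter only through $Q_0-1$, $T$ or $tS$. These range over a dense set of the polynomials of degree at most $g$ without constant term. A determinant which vanishes on the hyperplane therefore vanishes for every choice of this polynomial.

Suppose $\Delta_i$ vanishes, and take $(U,V)$ as in \eqref{pade}. The pair $(A,B)$ of the table is a non-zero pair of polynomials, and
\begin{equation}\label{AB}
BZ-A=O(t^N),\qquad 2\deg A\le N+g-1,\qquad 2\deg B\le N-g-2 .
\end{equation}
Suppose instead that $\bar\Delta_i$ vanishes, with pair $(\bar U,\bar V)$. Put $U=\bar U-2t\bar V$ and $V=2\bar U-\bar V$. Then $V\xi-U=O(t^{i+1})$ by \eqref{bar}, and $V(\frac14)=2U(\frac14)$. The table now gives $BZ-A=O(t^N)$ with
\begin{equation}\label{ABbar}
\deg A\le n_A=\Bigl\lfloor\frac{N+g}2\Bigr\rfloor,\quad
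\deg B\le n_B=\Bigl\lfloor\frac{N-g-1}2\Bigr\rfloor,\quad
A(\tfrac14)=-4^{-g}c\,B(\tfrac14),
\end{equation}
where $c=a_0$ on $\ell_0=0$ and $c=b_1$ on $\ell_1=0$. Note that $n_A+n_B=N-1$.

\emph{2. Two boundary values of $i$.} In case I on $\ell_1=0$, with $i=2g+2$, the polynomial $B$ is a non-zero constant and \eqref{AB} says $[t^{g+1}]Z=0$. But dividing \eqref{RI} by $\xi$ gives
\[
[t^{g+1}]Z=-z_0-2\alpha(g+1)=-z_{2g+2}\ne0 .
\]
For $\bar\Delta_{2g+1}$ on $\ell_1=0$ we may take $B=1$. Dividing \eqref{RII} by $\xi$ gives
\[
A=[Z]_{<g+1}=KC-(b_1+a_{2g+1})t^g .
\]
Then \eqref{ABbar} says $a_{2g+1}=0$, which is excluded.

\emph{3. The other values, under (H1).} Let $(L,M)=(g+2,2g+1)$ in case I and $(g+1,2g)$ in case II. All remaining values of $i$ have $N>L$. Let $q_*$ be any complex polynomial with exponents in $[L,M]$. By the table, we can choose $Q_0$, $T$ or $S$, depending on $\varepsilon$, so that $q(\varepsilon t)\to q_*(t)$ as $\varepsilon\to0$. Equation \eqref{Z} determines the coefficients of $Z$ recursively. So $Z(\varepsilon t)$ tends coefficientwise to $Y$ or to $1-Y$, where $Y=q_*+Y^2$.

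Normalise $(A(\varepsilon t),B(\varepsilon t))$ to have norm one and take a convergent subsequence. In the situation \eqref{ABbar}, the last condition is now imposed at $t=1/(4\varepsilon)$. Since $n_A>n_B$, it forces the coefficient of $t^{n_A}$ in the limit of $A$ to vanish. If the limit of $Z$ is $1-Y$, replace $A$ by $B-A$. In every case we obtain a non-zero solution of $BY-A=O(t^N)$, with fixed degree bounds that satisfy the inequalities of Lemma~\ref{cat}. This linear system has a non-zero solution for every $q_*$, hence also for indeterminate $q_*$. That contradicts the lemma.

\emph{4. The setting (H2).} For $g\ge2$ it follows from (H1) by specialising $z_0,z_1$. For $g=1$, specialise to $z_0=z_1=z$. Then $\mathcal B$ is independent of $z$, and we let $z$ vary with $\varepsilon$ too. We can arrange $q(\varepsilon t)=q_2t^2+q_3t^3$ for any $q_2q_3\ne0$. In case II this makes $a_0$ and $b_1$ of exact order $\varepsilon^{-3/2}$. As $n_A\ne n_B+\frac32$, the last condition in \eqref{ABbar} kills in the limit one of the two leading coefficients, determined by $N$. Step 3 now applies with $(L,M)=(2,3)$.
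\end{proof}

\subsection*{The patterns}

\begin{lemma}\label{local}
Let $\nu$ be a discrete valuation, and let $F=tu_1/(1-tu_2/(1-\cdots))$ have all $u_i\neq0$ and all $\nu(F_i)\ge0$. Suppose that $\nu(u_j)=1$ and $\nu(u_{j+k})=-1$ with $k\ge1$, and that the other $u_i$ with $i<j+k$ are units. Then
\[
\nu\bigl(\Delta_{j-1+i}(F)\bigr)=\bigl\lceil\tfrac12\min(i,2k-i)\bigr\rceil\qquad(0\le i\le2k+1).
\]
\end{lemma}

\begin{proof}
If $u_1$ is a unit, the tail $1-tu_1/F$ again has integral coefficients. By \eqref{St} we may therefore assume $j=1$. For $i\le k$ the claim follows from \eqref{St}. Now $F_i-u_1\cdots u_i$ is $u_1$ times a polynomial in $u_2,\dots,u_{i-1}$. So $F_1,\dots,F_k$ are divisible by $u_1$, and $F_{k+1}$ is a unit.

Let $k<i\le2k+1$. Modulo $u_1$, the lower right block of size $i-k$ of the Hankel matrix is anti-triangular, with $F_{k+1}$ on the anti-diagonal. It is thus invertible. All entries outside this block are divisible by $u_1$. The complementary diagonal block has determinant $\Delta_{2k-i}(F)$, so it is $u_1$ times an invertible matrix of size $\lceil(2k-i)/2\rceil$. Its Schur complement differs from it by a multiple of $u_1^2$, which proves the claim.
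\end{proof}

\begin{proposition}\label{pat}
Let $\nu$ be the order of vanishing along $\ell_j=0$. If $j\le0$, then $x_n$ (case I), or both $1\pm x_n$ (case II), are units for all $n\ge1$. If $j=g+1-k$ with $1\le k\le g$, then
\begin{gather*}
\sum_{i\ge0}\nu(x_{j+i})r^i=(1-r^k)(1-r^{k+1})\qquad\text{(I)},\\
\sum_{i\ge0}\nu(1+x_{j+i})r^i=1-r^k,\qquad \sum_{i\ge0}\nu(1-x_{j+i})r^i=r^{2k}-r^k\qquad\text{(II)}.
\end{gather*}
In case II the other factor of each $\kappa_j$ is covered by $x\mapsto-x$.
\end{proposition}

\begin{proof}
For $j\le0$, all $\Delta_i$ and $\bar\Delta_i$ are units by \eqref{div} and Proposition~\ref{nonv}. So are all $u_i$ and $\bar u_i$, and the claim follows by induction on $n$.

Let $j\ge1$. The product $u_1\cdots u_{g+1}$ differs from $\xi_{g+1}$ by a polynomial multiple of $\ell_1$. It is therefore a polynomial, equal on $\ell_1=0$ to the non-zero constant $z_1$ or $-2b_1$. So it is not divisible by $\ell_j$, and $\nu(u_{g+1})=-1$. Lemma~\ref{local} gives $\nu(\Delta_i)$ for $i\le g+k+1$. In particular $\ell_j$ divides neither $\Delta_{g+k}$ nor $\Delta_{g+k+1}$.

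Apply this last statement to each $j'$ with $1\leq j'\le j$, and use \eqref{div}. We find that $\ell_j\nmid\Delta_i$ for $g+k\le i\le2g+1$. Proposition~\ref{nonv} and \eqref{div} extend this to all larger $i$. Altogether
\[
\sum_{i\ge0}\nu(\Delta_{j+i})r^i=\frac{(1-r^k)(1-r^{k+1})}{(1-r)(1-r^2)},
\]
and \eqref{St} gives $\sum\nu(y_{j+i})r^i=(1-r^k)(1-r^{k+1})$. This settles case I.

In case II we now know that $\nu(x_{g+1})=-1$. If $k\ge2$, Lemma~\ref{local} applies to $\bar\xi$ with $(j+1,k-1)$ in place of $(j,k)$. If $k=1$, then $\bar u_1,\dots,\bar u_{g+1}$ are units. Either way $\ell_j$ divides neither $\bar\Delta_{g+k-1}$ nor $\bar\Delta_{g+k}$, and as above it divides no later $\bar\Delta_i$. Put $N_\pm=\sum\nu(1\pm x_{j+i})r^i$. The valuations of $y$ and $\bar y$ give
\[
N_++rN_-=(1-r^k)(1-r^{k+1}),\qquad N_-+rN_+=r(1-r^{k-1})(1-r^k),
\]
whose solution is the one stated.
\end{proof}

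Remark: Writing $*^m$ for $m$ regular values, the patterns are $\{0,*^{k-1},\infty,\infty,*^{k-1},0\}$ and $\{\mp1,*^{k-1},\infty,*^{k-1},\pm1\}$. The familiar ones are those with $k=1$.

\section{The sequence of degrees}\label{deg}

We count zeros and poles, following the idea of Halburd~\cite{Ha}; see~\cite{Ta26} for a general formulation. Assume (H1).

First, the numerator of each $x_n$ has degree one more than its denominator. Indeed, suppose that the leading homogeneous parts of the entries of $W_{n-1}$ have degree one and are algebraically independent. The part of top degree of \eqref{form} expresses the leading part of $x_{n+g}$ as a non-constant affine function of that of $x_{n-g}$. So $W_n$ has the same property. It follows that $d_n-1$ is the degree of the least common denominator of $W_n$.

Next let $f$ be an irreducible polynomial in $W_0$ which does not divide $\kappa_{1-g}\cdots\kappa_g$, and let $\nu_f$ be its valuation. By \eqref{form}, the rings $\CC[W_{n-1}]$ and $\CC[W_n]$ coincide once $\kappa_{n-g+1}\cdots\kappa_{n+g-1}$ is inverted. Thus, as long as the $\kappa$'s are units, $\nu_f$ remains the valuation of an irreducible polynomial in the current coordinates. If this lasts for ever, $f$ plays no role.

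Otherwise let $\kappa_{g+i}$, with $i\ge1$, be the first non-unit, and say that $f$ has \emph{type} $i$. In the coordinates $W_i$, $\nu_f$ is the order along a factor of $\kappa_{g+i}$. Proposition~\ref{pat}, with shifted parameters and $k=1$, gives all later valuations.

In case I let $e_i$ be the total degree of the polynomials of type $i$, and $e=\sum_{i\ge1}e_ir^i$. The zeros of $x_{g+i}$ exceed its poles in total degree by one. Including the hyperplanes of Proposition~\ref{pat}, we get
\begin{equation}\label{balI}
(1-r)(1-r^2)\,e+\sum_{k=1}^g(r^{k+2}-r-r^2)=\frac r{1-r}.
\end{equation}
In case II let $e^\pm$ count in the same way the polynomials of type $i$ along which $1\pm x_{g+i}$ vanishes. The balance for $1\pm x_{g+i}$ is
\begin{equation}\label{balII}
(1-r)\,e^\pm+(r^2-r)\,e^\mp+\sum_{k=1}^g(r^{k+1}-2r)=\frac r{1-r}.
\end{equation}
The solutions are $g+e=E_g^\I$ and $g+e^+=g+e^-=E_g^\II$.

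All poles are simple. A polynomial of type $i$ is a pole of $x_{g+i+1}$ and $x_{g+i+2}$ in case I, and of $x_{g+i+1}$ alone in case II. So it occurs in the common denominator of $W_n$ exactly when $1\le n-i\le2g+1$, respectively $1\le n-i\le2g$. The $g$, respectively $2g$, linear factors of $\kappa_1\cdots\kappa_g$ obey the same rule with $i=0$. Summing gives \eqref{gf}, and proves (a).

For (b), each $\varphi_n$ is birational for all parameters, and its coefficients depend polynomially on them. The degree of the common factor of a composite can only increase under specialisation. Since non-degenerate parameters are dense, (a) gives upper bounds everywhere. If $z_n$ (case I), $a_n$ or $b_n$ (case II) vanishes, the $n$th equation is divisible by $x_n$, $1-x_n$ or $1+x_n$ respectively. Then $\deg\varphi_n$ is less than the value of $d_1$ in (a). This proves (b).

\section{Invariants and shadow maps}\label{inv}

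Let $\alpha=\gamma=0$, and in this section treat all $x_n$ as independent variables. Put $\theta_n=[\Theta_n]_{<g}$ and $\Omega_n=ty_nQ_{n-1}Q_n-P_n(C+P_n)$. By \eqref{PQ},
\[
\Omega_{n+1}-\Omega_n=t^pQ_n(m_{n+1}-m_n).
\]
In case I define $\Phi_n=\Omega_n-t^{g+1}m_nQ_{n-1}$ and $\mathcal E_n=-m_n$. In case II define
\begin{align*}
\Phi_n&=K\bigl(\Omega_n-t^g(m_n-\tfrac\delta2)(C+2P_n)\bigr)\\
&\qquad+2t^{g+1}\bigl((m_n-\delta)\theta_n-m_n\theta_{n-1}\bigr)-t^{2g}m_n(m_n-\delta),\\
\mathcal E_n&=(1+x_n)(m_{n+1}-\delta)-(1-x_n)m_n .
\end{align*}
The recurrence is $\mathcal E_n=0$. The polynomial $\Phi_n$ depends only on $W_{n-1}$; in case I the terms in $x_{n+g}$ cancel by \eqref{GH}. We claim that
\begin{equation}\label{fac}
\Phi_{n+1}-\Phi_n=t^{p+1}\,\mathcal E_n\,(\theta_{n+1}-\theta_{n-1}).
\end{equation}
In case I this follows from $Q_n-Q_{n-1}=t(\theta_{n+1}-\theta_{n-1})$. In case II, using $Q_n=C+P_n+P_{n+1}$,
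\begin{multline*}
t^{-g}(\Phi_{n+1}-\Phi_n)=2t\bigl((m_{n+1}-\delta)\theta_{n+1}+m_n\theta_{n-1}\bigr)\\
-(m_n+m_{n+1}-\delta)\bigl(K(P_{n+1}-P_n)+t^g(m_{n+1}-m_n)+2t\theta_n\bigr).
\end{multline*}
By the truncation of \eqref{KH}, the last bracket is $t((1-x_n)\theta_{n+1}+(1+x_n)\theta_{n-1})$, and \eqref{fac} follows.

Set $I_k(W_{n-1})=[t^{p+k}]\Phi_n$ for $1\le k\le g$. Then
\begin{equation}\label{Ik}
I_k(W_n)-I_k(W_{n-1})=\mathcal E_n\,[t^{k-1}](\Theta_{n+1}-\Theta_{n-1}).
\end{equation}
So the $I_k$ are invariants. For $I_g+\mu_1I_{g-1}+\dots+\mu_{g-1}I_1$, the second factor gives \eqref{shadow} with $C$ multiplied by $1+\mu_1t+\dots+\mu_{g-1}t^{g-1}$.

The right side of \eqref{Ik} changes sign under reversal about $n$, so $I_k\circ\iota$ also satisfies \eqref{Ik}. Then $I_k-I_k\circ\iota$ takes the same value at $W_n$ and $W_{n-1}$ identically, and is constant. It vanishes at the fixed points of $\iota$, so it is zero.

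Finally, on $\ell_0=0$ we have $\Phi_1=\beta t^{g+1}Q_0$ in case I. In case II, $\Phi_1+2(\beta+\delta)t^gT$ is independent of the initial values there. The $g$ non-constant coefficients of $Q_0$, or of $T$, are algebraically independent on this hyperplane. Hence so are the $I_k$, for non-degenerate parameters. This proves (c).

\section{The degrees of the shadow maps}\label{sh}

Let $h=g-1$ and $\chi_n=[t^h]\Theta_n$. Equation \eqref{shadow} says that $\chi_n$ has period two. So $x_n$ solves the member of order $2h$ with $\alpha=0$ and
\[
z_n=\chi_n\quad\text{(I)},\qquad z_n=-\tfrac12(c_h+\chi_n),\quad\delta=-c_h-z_0-z_1\quad\text{(II)}.
\]
This is the setting (H2). From now on $P_n$, $Q_n$ and $z_n$ refer to this lower member. The shadow equation has the form
\begin{equation}\label{forms}
\kappa_{n+1}\cdots\kappa_{n+h}\,x_{n+g}-\kappa_{n-1}\cdots\kappa_{n-h}\,x_{n-g}=R(x_{n-h},\dots,x_{n+h}),
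\end{equation}
with the degree of $R$ at most that of the left side. The argument of Section~\ref{deg} therefore applies once we know the patterns of the factors of $\kappa_j$, for $-h\le j\le g$.

\subsection*{The outer hyperplanes}
For $j\ge2$, use the coordinates $(\chi_0,\chi_1,x_{2-h},\dots,x_{h+1})$. To recover $W_0$ from them one divides only by $\kappa_i$ with $i\le1$. So the valuation is that of Proposition~\ref{pat} for the lower member, with $k=g+1-j\in\{1,\dots,h\}$.

For $j\le-1$, use $(\chi_0,\chi_1,x_{-h},\dots,x_{h-1})$, which requires dividing only by $\kappa_i$ with $i\ge0$. Then $x_j$ lies in the left half of the initial values of the lower member. By Proposition~\ref{pat}, no singularity follows.

\subsection*{The central hyperplanes}
These behave differently, because the lower member is degenerate on them.

\begin{lemma}\label{cyc}
Let $j\in\{0,1\}$, and let $\ell(x)$ be $x$ in case I, or one of $1\pm x$ in case II. Along $\ell(x_j)=0$, the function $\ell(x_n)$ has a simple zero for $n=j,j+2g,j+4g,\dots$. All other factors of the $\kappa_n$ with $n\ge j$ are units.
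\end{lemma}

\begin{proof}
The coefficients on the left of \eqref{forms} do not contain $\kappa_n$. So the order along $\ell(x_n)=0$ is the same valuation in the coordinates $W_{n-1}$ and $W_n$. We may thus take $j=0$. Let $\nu$ be the valuation, and let a superscript $\circ$ denote residues.

\emph{Case I.} Put $J_n=C+2P_n+(z_n-z_{n-1})t^g$. Then $J_{n+1}+J_n=2Q_n$, and \eqref{PQ} gives $J_{n+1}-J_n=2t(x_{n+1}Q_{n+1}-x_nQ_{n-1})$. Hence
\begin{equation}\label{disc}
J_n^2-4tx_nQ_{n-1}Q_n\quad\text{is independent of }n .
\end{equation}
Let $\Bbbk=\CC(x_1^\circ,\dots,x_g^\circ)$ and $D=C-z_1^\circ t^g$. The series $F=t/(1-w_1)$ has integral coefficients by \eqref{poly}, and its continued fraction has coefficients $1,x_1,x_2,\dots$. Since $z_0^\circ=0$, equation \eqref{half} for the lower member gives $F^\circ=tQ_0^\circ/D$.

Here $z_1^\circ$ and the $h$ non-constant coefficients of $Q_0^\circ$ are algebraically independent. So $D$ has $g$ simple roots, and $F^\circ=\sum_{i=1}^g\omega_it/(1-\tau_it)$, with distinct non-zero $\tau_i$ and with weights that are generic subject to $\sum\omega_i=1$. By the Cauchy--Binet formula, $\Delta_i(F^\circ)\ne0$ for $i\le2g$. Thus $x_1,\dots,x_{2g-1}$ are units with residues in $\Bbbk$, and $w_1,\dots,w_{2g}$ are integral.

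The finite fraction with coefficients $1,x_1^\circ,\dots,x_{2g-1}^\circ$ agrees with $F^\circ$ modulo $t^{2g+1}$. Both have numerator and denominator of degree at most $g$, so they are equal. Hence $w_{2g}^\circ=0$. As $H_{2g}=w_{2g}G_{2g-1}$, it follows from \eqref{GH} that $P_{2g}$ and $x_{2g}Q_{2g}$ are integral with zero residue. In particular $J_{2g}^\circ=J_0^\circ=D$.

Compare \eqref{disc} at $n=0$ and $n=2g$, divide by $x_0$ and take residues. With $X=(x_{2g}Q_{2g}/x_0)^\circ$ we get
\[
X\,Q_{2g-1}^\circ\equiv Q_{-1}^\circ\,Q_0^\circ\pmod D .
\]
The polynomials $D$, $Q_0^\circ$ and $Q_{2g-1}^\circ$ are defined over $\Bbbk$. The non-constant coefficients of $Q_{-1}^\circ=[C/(1-v_{-1})]_{<g}$ are algebraically independent over $\Bbbk$. The right side is prime to $D$, hence so is $Q_{2g-1}^\circ$. As $\deg X<g$, the polynomial $X$ is the image of $Q_{-1}^\circ$ under an invertible linear map defined over $\Bbbk$.

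It follows that $X(0)\ne0$, that is, $\nu(x_{2g})=1$. Moreover $Q_{2g}^\circ=X/X(0)$ has $h$ coefficients that are algebraically independent over $\Bbbk$. Now $Q_{2g}\equiv C/(1-v_{2g}-w_{2g+1})$ modulo $t^g$, and $[v_{2g}]_{<g}$ has zero residue. So $x_{2g+1},\dots,x_{2g+h}$ are units whose residues are algebraically independent over $\Bbbk$.

Next, $x_g^\circ,\dots,x_{2g-1}^\circ$ generate $\Bbbk$. Indeed, as $w_{2g}^\circ=0$, they determine $\chi_{2g-1}^\circ=z_1^\circ$. The equations $\chi_n^\circ=z_n^\circ$ for $n=2g-2,\dots,g$ then give $x_{g-1}^\circ,\dots,x_1^\circ$ in turn.

Thus the entries of $W_{2g-1}$ other than $x_{2g}$ have algebraically independent residues. So $\nu$ is the order along $x_{2g}=0$ in the coordinates $W_{2g-1}$, hence in $W_{2g}$, and the argument repeats.

\emph{Case II.} The coefficient of $t^g$ in \eqref{KH} shows that $[t^g](KH_n)-2\chi_n$ is independent of $n$. So $[t^g](KH_n)$ has period two. In other words $y$, and likewise $\bar y$, solves the shadow equation of case I with $KC$ in place of $C$.

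By symmetry take $\ell=1+x$. Then $x_{-g},\dots,x_g$ are integral and $\nu(y_0)=1$. The residues of $y_1,\dots,y_g$ determine those of $x_1,\dots,x_g$, and hence $\chi_1^\circ$. Also
\[
\chi_1^\circ=\chi_{-1}^\circ=c_h-(1-x_{-1}^\circ)\Bigl([t^h]\frac{C}{1-v_{-1}}\Bigr)^{\!\circ},
\]
where the last factor is non-zero and is a polynomial in $y_{1-g}^\circ,\dots,y_{-1}^\circ$. Adjoining these residues therefore determines $x_{-1}^\circ$, and then $x_{-2}^\circ,\dots,x^\circ_{-g}$.

So the $2g-1$ residues $y_i^\circ$, with $1-g\le i\le g$ and $i\ne0$, generate the residue field and are algebraically independent. Consequently $y_{1-g},\dots,y_g$ are algebraically independent, and on the field they generate $\nu$ is the order along $y_0=0$. Reversal about $0$ turns $y_i$ into $\bar y_{1-i}$, so the same holds for $\bar y$ along $\bar y_1=0$. With $N_\pm=\sum_{n\ge0}\nu(1\pm x_n)r^n$, case I gives
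\[
N_++rN_-=\frac1{1-r^{2g}},\qquad N_-+rN_+=\frac r{1-r^{2g}}.
\]
Hence $N_-=0$ and $N_+=1/(1-r^{2g})$.
\end{proof}

We can now count as in Section~\ref{deg}. In \eqref{balI} and \eqref{balII} the sum over $k$ stops at $h$, and Lemma~\ref{cyc} adds $r^g(1+r)/(1-r^{2g})$ to the left side. The hyperplanes that produce poles are the factors of $\kappa_2\cdots\kappa_g$, so the constant term $g$ becomes $h$. The result is the pair of series in (d).

It remains to count invariants. In case I, $z_0+z_1$, $z_0z_1$ and the coefficients of \eqref{disc} are invariant. Over $\CC(z_0,z_1)$, on the hyperplane $x_0=0$ of the lower member, \eqref{disc} at $n=1$ equals
\[
\bigl(C-(z_1-z_0)t^g\bigr)^2-4z_0t^gQ_0 .
\]
So $h$ of its coefficients are independent over $\CC(z_0,z_1)$, which gives $g+1$ independent invariants. In case II we pull these back by $x\mapsto y$, which was shown above to be dominant. This proves (d) and completes the proof of Theorem~\ref{main}.

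\section{Conclusion}

The quadratic growth observed in~\cite{JV} for two autonomous maps in dimension four holds throughout both hierarchies, with exact formulae that are unaffected by deautonomisation. The slower growth of the shadow maps comes from the periodic patterns of their central hyperplanes.

For degenerate parameters we have given only upper bounds, and the exact degrees there remain to be found. It would also be natural to try the same combination of a Riccati equation and a Pad\'e estimate on the multiplicative hierarchies.

\end{document}
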